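# Sharp Bahadur Bounds for Rank Estimators in Increasing Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rank estimators, such as Han's maximum rank correlation (MRC) estimator, maximize a discontinuous U-process. With $p$ parameters and $n$ observations, Fan, Han, Li and Zhou (2020) proved asymptotic normality when $p^6/n\to0$, up to logarithms, and suggested that much more than $p^2/n\to0$ is needed. This paper determines the exact requirement. First, for subgaussian designs and $p/n\to0$, the Bahadur remainder is $O_{\mathbb P}\{(p/n^2)^{1/3}+p/n\}$, with no logarithmic factor. Hence $p^2/n\to0$ suffices for normality. Second, the MRC estimator attains each of the two terms, and normality can fail whenever $p^2/n\not\to0$. Third, the upper bound extends, up to logarithms, to M-estimators over general VC classes of kernels satisfying an integrated Lipschitz condition.

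**Keywords:** Bahadur representation, cube-root asymptotics, degenerate U-processes, maximum rank correlation.

**JEL Codes:** C14, C55.

## 1 Introduction

### 1.1 Set-up, Motivation, and Main Results

Let $Z,Z_1,\dots,Z_n$ be independent with a common law that may change with $n$. Take a VC-subgraph class of kernels $\{f(\cdot,\cdot;\theta):\theta\in\Theta\subset\mathbb R^p\}$, with VC dimension $\nu$ and $|f|\le1$. Both $p$ and $\nu$ may grow with $n$. The estimator $\hat\theta$ is any maximizer of
$$\Gamma_n(\theta)=\frac1{n(n-1)}\sum_{i\ne j}f(Z_i,Z_j;\theta),$$
and its target $\theta_0$ maximizes $\Gamma=\mathbb E\Gamma_n$. Put
$$\tau(z;\theta)=\mathbb Ef(z,Z;\theta)+\mathbb Ef(Z,z;\theta),\qquad V=\nabla^2\Gamma(\theta_0),\qquad \Delta=\operatorname{Var}\nabla\tau(Z;\theta_0).$$
The linear approximation to $\hat\theta$ is
$$\theta^*=\theta_0-V^{-1}\mathbb P_n\nabla\tau(\cdot;\theta_0),$$
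which has covariance $\Sigma/n$ with $\Sigma=V^{-1}\Delta V^{-1}$. Normal inference rests on the Bahadur remainder $\hat\theta-\theta^*$ being $o_{\mathbb P}(n^{-1/2})$.

The main theorem of Fan, Han, Li and Zhou (2020; FHLZ below), their Theorem 2.4, bounds this remainder. For rank estimators they state the rate $p^{3/4}n^{-5/8}\log^{1/2}(n/p^2)$, and they read their simulations as evidence that it is hard to improve. Under the primitive conditions that they use to verify their assumptions, we prove
$$\|\hat\theta-\theta^*\|=O_{\mathbb P}\Big\{\Big(\frac p{n^2}\Big)^{1/3}+\frac pn\Big\}.\tag{1.1}$$
We also prove that (1.1) cannot be improved along any sequence with $p\to\infty$ and $p/n\to0$. The table lists the quantity that each result requires to be $o(n)$ for a negligible remainder.

| Setting | FHLZ | This paper |
|---|---|---|
| Rank estimators, subgaussian design | $p^5\log^4n$ | $p^2$, which is sharp |
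| General kernels, Assumption 1, $\nu\asymp p$, Lipschitz Hessian | $p^5\log^4n$ | $p^2\log^4n$ |
| Rank estimators, hypotheses of their Corollary 3.1(iii) | $p^6\log^4n$ | $p^4\log^3n$ |

The two entries $p^5\log^4n$ are what their Theorem 2.4 yields when it is given our moment conditions.

### 1.2 Rank Kernels and Han's MRC

Write $Z=(Y,X)$ and $X=(X_1,\tilde X)\in\mathbb R^{p+1}$, where $Y$ collects everything other than the index covariates. A *rank kernel* has the form
$$f(z,z';\theta)=w(z,z')\,1\{x_1+\tilde x^\top\theta>x_1'+\tilde x'^\top\theta\}.\tag{1.2}$$
The parameter enters only through a half-space, so $\nu=O(p)$.

Han (1987) takes $w=1\{y>y'\}$. His model is $Y=D\circ F(X_1+\tilde X^\top\theta_0,\epsilon)$, with $D$ monotone, $F$ strictly increasing, and $\epsilon$ independent of $X$. The estimators of Cavanagh and Sherman (1998), Khan and Tamer (2007), and Abrevaya and Shin (2011) use other weights $w$.

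### 1.3 Related Work and Technical Challenges

The question of how fast $p$ may grow goes back to Huber (1973). For smooth likelihoods, Portnoy (1988) identified $p^2/n\to0$ as the general threshold for normality; see also He and Shao (2000) and Spokoiny (2012).

For the MRC estimator with fixed $p$, Sherman (1993) proved normality, and Subbotin (2007, 2008) bounded the error of the normal approximation by a quantity of order close to $n^{-1/6}$. That exponent is the fixed-$p$ case of (1.1) on the $\sqrt n$ scale. Subbotin's work and FHLZ are the closest predecessors of this paper. Khan, Lan, Tamer and Yao (2021) treat monotone index models with growing $p$ by different estimators.

Like Sherman and FHLZ, we start from the Hoeffding decomposition
$$\Gamma_n=\tilde\Gamma_n+W_n,\qquad\tilde\Gamma_n(\theta)=\mathbb P_n\tau(\cdot;\theta)-\Gamma(\theta).\tag{1.3}$$
Here $W_n$ is the degenerate U-process with kernel
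$$h(z,z';\theta)=f(z,z';\theta)-\mathbb Ef(z,Z;\theta)-\mathbb Ef(Z,z';\theta)+\Gamma(\theta).$$
FHLZ bound $W_n$ on a ball of radius $\sqrt{p/n}$ about $\theta_0$. We bound its oscillation on a much smaller ball, of radius $\delta$, about $\theta^*$. The leading term is $\sqrt{p\delta}/n$. Balancing it against the curvature $\delta^2$, in the manner of Kim and Pollard (1990), gives $(p/n^2)^{1/3}$. Three difficulties arise.

First, the entropy bounds of Nolan and Pollard (1987) and Chen and Kato (2020) multiply the standard deviation by $p$, and we need $\sqrt p$. (See Zhang, Liu and Zhang, 2026, for a refinement of the latter.) We therefore separate Frobenius and operator norms, as Giné, Latała and Zinn (2000) do for a single U-statistic.

Second, some values of $\theta$ make about $p$ observations nearly tied, and ordinary chaining pays for such a cluster at every scale. We show that clusters at successive scales are almost nested, so that their contributions telescope. This adapts the truncation idea of Ossiander (1987) and the removal of high-degree vertices in Feige and Ofek (2005).

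Third, the centre $\theta^*$ is random, and a union bound over centres costs a logarithm. We avoid this by the Gaussian coupling of Bonis (2020) and a change of measure, in the spirit of bounds for data-dependent selection (Russo and Zou, 2020).

### 1.4 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $B(a,r)$ for a closed ball. For random variables, $\|\xi\|_{\psi_k}=\inf\{t>0:\mathbb E\exp(|\xi/t|^k)\le2\}$. The empirical measure is $\mathbb P_n$, and $r_n=\sqrt{p/n}$.

Throughout, $K\ge1$ and $r_0\in(0,1/2]$ are constants, and $\Theta_0=B(\theta_0,r_0)\subset\Theta$. Positive constants $c,C,C_1,\dots$ do not depend on $n$, $p$ or $\nu$. Suprema and maximizers are assumed measurable.

### 1.5 Paper Organization

Section 2 states the maximal inequalities and the Bahadur bounds. Section 3 applies them to rank estimators and gives the lower bounds. The Appendix contains the proofs.

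## 2 Asymptotic Theory for the M-estimator

### 2.1 Maximal Inequalities for Degenerate U-processes

Define the local oscillation
$$\Omega_n(a,\delta)=\sup\{|W_n(\theta)-W_n(\theta')|:\theta,\theta'\in\Theta_0\cap B(a,\delta)\},$$
with $\sup\emptyset=0$. For general kernels we ask for Lipschitz continuity after one argument is integrated out.

**Assumption 1.** (i) There are seminorms $|\cdot|_z$ on $\mathbb R^p$ such that, for all $z$ and all $\theta,\theta'\in\Theta_0$,
$$\mathbb E|f(z,Z;\theta)-f(z,Z;\theta')|+\mathbb E|f(Z,z;\theta)-f(Z,z;\theta')|\le|\theta-\theta'|_z.$$
(ii) For all $u$, $\big\||u|_Z\big\|_{\psi_1}\le K\|u\|$.

**Theorem 2.1.** *Let $x=(\nu\vee p)\log n$.*

*(i) Under Assumption 1, for $\delta\ge x/n$,*
$$\mathbb E\sup_a\Omega_n(a,\delta)\le C\big(\sqrt{x\delta}+x\delta\log n\big)/n.$$

*(ii) Suppose only that Assumption 1(i) holds with $|u|_z=b(z)\|u\|$ and $\mathbb Eb(Z)^2\le\bar b^2$. Then, for $\bar b\delta\ge x/n$,*
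$$\mathbb E\sup_a\Omega_n(a,\delta)\le C\big\{\sqrt{x\bar b\delta}+x(\bar b\delta)^{2/3}\big\}/n.$$

For rank kernels the logarithms can be removed.

**Assumption 2.** The kernel is (1.2) with $|w|\le1$. For all $\theta\in\Theta_0$, $\|u\|\le1$ and intervals $I\subset\mathbb R$,
$$\mathbb E\big[e^{|u^\top\tilde X|/K}\,1\{X_1+\tilde X^\top\theta\in I\}\big]\le K\min(|I|,1).\tag{2.1}$$

Inequality (2.1) holds if $\tilde X$ is subexponential in every direction and $X_1$ has a bounded density given $\tilde X$. Assumption 2 implies Assumption 1, as shown after Lemma A.3. Put
$$\varpi(q,\delta)=\big(\sqrt{q\delta}+q\delta\big)/n.$$

**Theorem 2.2.** *Let Assumption 2 hold and $n\delta\ge\log^4n$. The constant $C$ below depends only on $K$.*

*(i) For nonrandom $a$ and $p\le q\le n\delta$, we have $\|\Omega_n(a,\delta)\|_{L_q}\le C\varpi(q,\delta)$.*

*(ii) Let $\xi(Z)\in\mathbb R^p$ be centred, with nonsingular covariance $\Sigma_\xi$ and $\|u^\top\Sigma_\xi^{-1/2}\xi(Z)\|_{\psi_1}\le K\|u\|$ for all $u$. If $n\delta\ge p(1+\|\Sigma_\xi\|^{1/2})$, then*
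$$\mathbb E\,\Omega_n(\theta_0+\mathbb P_n\xi,\ \delta)\le C\varpi(p,\delta).$$

In part (ii), the centre and the process are computed from the same sample.

### 2.2 Main Results

Let $\zeta(z;\theta)=\tau(z;\theta)-2\Gamma(\theta)$.

**Assumption 3.** For each fixed $r>0$,
$$\liminf_n\Big\{\Gamma(\theta_0)-\sup_{\theta\in\Theta:\,\|\theta-\theta_0\|\ge r}\Gamma(\theta)\Big\}>0.$$

**Assumption 4.** The following hold on $\Theta_0$.

- (i) $\tau(z;\cdot)$ is twice continuously differentiable, and these derivatives commute with expectation.
- (ii) The eigenvalues of $-V$ and $\Delta$ lie in $[1/K,K]$.
- (iii) $\nabla^2\Gamma(\theta)\preceq-I/K$, and $\|\nabla^2\Gamma(\theta)-V\|\le L_n\|\theta-\theta_0\|$ for some $L_n\ge1$.
- (iv) $\|u^\top\nabla^2\zeta(Z;\theta)v\|_{\psi_1}\le K$ for all unit vectors $u,v$.

These correspond to Assumptions 1 and 3 of FHLZ, who allow $L_n=O(p)$. For subgaussian designs, Section 3 shows that $L_n=O(1)$.

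**Theorem 2.3.** *Let Assumptions 1, 3 and 4 hold, and let $d=\nu\vee p=o(n)$. Then*
$$\|\hat\theta-\theta^*\|=O_{\mathbb P}\Big\{\Big(\frac{d\log n}{n^2}\Big)^{1/3}+\frac{d\log^2n}n+\frac{L_np}n\Big\}.$$
*If $d\log^2n+L_np=o(\sqrt n)$, then for every sequence of nonzero $\gamma\in\mathbb R^p$,*
$$\sqrt n\,\gamma^\top(\hat\theta-\theta_0)/(\gamma^\top\Sigma\gamma)^{1/2}\Rightarrow N(0,1).\tag{2.2}$$

**Theorem 2.4.** *Let Assumptions 2–4 hold, and let $p=o(n)$. Then*
$$\|\hat\theta-\theta^*\|=O_{\mathbb P}\big\{(p/n^2)^{1/3}+L_np/n\big\}.$$
*If $L_np=o(\sqrt n)$, then (2.2) holds.*

**Remark 2.1.** Confidence intervals are available under the same conditions as (2.2), by the device of Ibragimov and Müller (2010). Fix $k\ge2$ and compute the estimator on $k$ disjoint groups of size $\lfloor n/k\rfloor$. Let $\hat\sigma$ be the sample standard deviation of the $k$ estimates of $\gamma^\top\theta_0$. These estimates are independent and asymptotically normal. By the linear representation, their mean is $\gamma^\top\hat\theta+o_{\mathbb P}(\|\gamma\|/\sqrt n)$. Hence $\sqrt k\,\gamma^\top(\hat\theta-\theta_0)/\hat\sigma\Rightarrow t_{k-1}$.

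## 3 Asymptotic Properties of Rank Estimators

### 3.1 Han's Maximum Rank Correlation Estimator

The next two conditions follow from Conditions 1 and 2(i) of FHLZ.

**Condition 1.** For all $u$, $\|u^\top\tilde X\|_{\psi_2}\le K\|u\|$.

**Condition 2.** The density of $X_1$ given $(\tilde X,Y)$, and its first two derivatives, are bounded by $K$.

**Corollary 3.1.** *Let $\hat\theta$ be the MRC estimator, let Assumption 3 hold, and let $p=o(n)$.*

*(i) Under Assumption 4(ii) and Conditions 1–2, the bound (1.1) holds. If $p^2/n\to0$, then (2.2) holds.*

*(ii) Suppose instead that Assumption 4 holds with $L_n=O(p)$, that $\max_j\mathbb E\tilde X_j^2\le K$, and that the density of $X_1$ given $\tilde X$ is at most $K$. Then*
$$\|\hat\theta-\theta^*\|=O_{\mathbb P}\Big\{\frac{p^{1/2}\log^{1/3}n}{n^{2/3}}+\frac{p\log^{3/4}n}{n^{3/4}}+\frac{p^2}n\Big\}.$$
*This is $o_{\mathbb P}(n^{-1/2})$ when $p^4\log^3n=o(n)$.*

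Part (ii) is the setting of Corollary 3.1(iii) of FHLZ.

Part (i) is already sharp for binary choice. Let $H=\operatorname{erf}$, fix $s\in(0,1/2]$, and set
$$Y=\operatorname{sign}\{sH(T)+\epsilon\},\qquad X_1=T\sim N(0,1),$$
where $\epsilon$ is uniform on $[-1,1]$ and independent of $X$. This is Han's model with $\theta_0=0$, and $\mathbb E(Y\mid X)=sH(T)$. Take $\Theta=B(0,1)$ and one of two designs.

- **Design I:** $\tilde X=G\sim N(0,I_p)$ is independent of $T$.
- **Design II:** $\tilde X=(S,G)$, where $S\in\{-1,1\}$ has $\mathbb E(S\mid T)=\frac12\sin T$, and $G\sim N(0,I_{p-1})$ is independent of $(T,S)$.

**Theorem 3.1.** *Both designs satisfy the hypotheses of Corollary 3.1(i).*

*(i) In Design I, if $p\to\infty$ and $p^2/n\to0$, there is $c>0$ such that*
$$\liminf_n\mathbb P\big\{\|\hat\theta-\theta^*\|\ge c(p/n^2)^{1/3}\big\}>0.$$

*(ii) For any $c_0,\varepsilon>0$ there is a constant $s$ with the following property. In Design II, if $c_0\sqrt n\le p=o(n)$, then*
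$$\liminf_n\mathbb P\Big\{\hat\theta_1-\theta_1^*\ge\frac pn\ \text{ and }\ \frac{\sqrt n\,\hat\theta_1}{\Sigma_{11}^{1/2}}\ge\frac1\varepsilon\Big\}\ge1-\varepsilon.$$

Part (ii) also holds along subsequences. Thus, among sequences with $p=o(n)$, the condition $p^2/n\to0$ is necessary and sufficient for (2.2) to hold in every model covered by Corollary 3.1(i).

### 3.2 The Estimators of Cavanagh and Sherman and of Khan and Tamer

Cavanagh and Sherman use $w=M(y)$, where we take $M$ bounded. Khan and Tamer observe $y=(r,v)$, with $v$ a duration and $r$ the indicator that it is uncensored, and use $w=r'1\{v'<v\}$.

**Corollary 3.2.** *Both parts of Corollary 3.1 hold for these two estimators.*

### 3.3 The Estimator of Abrevaya and Shin

Here $w$ contains a smoothing kernel with bandwidth $b\le1$, so that $|w|\le C/b$. We define $\Gamma$, $\tau$ and $\theta_0$ from this $b$-dependent kernel. The smoothing bias of $\theta_0$ is a separate matter, which we do not treat.

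**Corollary 3.3.** *Assume (2.1), Assumptions 3–4 with $L_n=O(1)$, and $\|u^\top\nabla\tau(Z;\theta_0)\|_{\psi_1}\le K\|u\|$ for all $u$. If $p=o(nb^2)$, then*
$$\|\hat\theta-\theta^*\|=O_{\mathbb P}\big[\{p/(nb)^2\}^{1/3}+p/(nb)\big].$$
*If $p^2=o(nb^4)$, then (2.2) holds.*

The corresponding growth condition in FHLZ is $p^6=o(nb^5)$, up to logarithms.

## Concluding Remarks

The discontinuity of a rank objective determines the Bahadur remainder when $p=o(\sqrt n)$. It does not lower the threshold for normality, which is the same as for smooth likelihoods. The remainder nevertheless decays slowly: on the $\sqrt n$ scale it is of order $(p^2/n)^{1/6}$. This is consistent with the poor small-sample approximations that FHLZ report.

Theorem 3.1(ii) is a worst-case statement, and particular designs may tolerate larger $p$. We do not know whether the logarithms in Theorem 2.3 are needed for general kernels.

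## A Appendix

### A.1 Additional Notation and Known Inequalities

We may assume throughout that $n$ is large. Besides Bernstein's inequality, we use four facts.

**(F1)** If $q\ge1\vee\log N$, then $\|\max_{i\le N}|\xi_i|\|_{L_q}\le e\max_i\|\xi_i\|_{L_q}$.

**(F2)** Let $A,B\subset\{1,\dots,n\}$ be disjoint, let $e_i$ be independent random signs, and write $\langle M\rangle=\sum_{i\in A,j\in B}e_ie_jM_{ij}$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) gives
$$\mathbb P\big\{|\langle M\rangle|>C(\sqrt x\,\|M\|_F+x\|M\|)\big\}\le2e^{-x}.$$

**(F3)** A VC-subgraph class of dimension $\nu$ bounded by 1 has $L_1(Q)$ covering numbers at most $(C/\epsilon)^{C\nu}$, for every probability $Q$ and $\epsilon\le1$ (van der Vaart and Wellner, 1996, Theorem 2.6.7). If a class of $[0,2]$-valued functions has $L_1(Q)$ covering numbers at most $N(\epsilon)$ for all $Q$, then
$$\mathbb P\{\mathbb P_ng>3\mathbb Eg+\alpha\text{ for some }g\}\le4N(\alpha/10)e^{-c\alpha n}$$
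(Györfi et al., 2002, Theorem 11.6).

**(F4)** Let $\eta_i\in\mathbb R^p$ be i.i.d. and centred, with identity covariance. The 2-Wasserstein distance from $n^{-1/2}\sum_{i\le n}\eta_i$ to $N(0,I_p)$ is at most
$$14\,p^{1/4}\big\|\mathbb E[\eta_1\eta_1^\top\|\eta_1\|^2]\big\|_F^{1/2}/\sqrt n$$
(Bonis, 2020, Theorem 1). If $\mathbb E(u^\top\eta_1)^4\le C$ for unit $u$, the matrix has operator norm at most $Cp$. The distance is then at most $Cp/\sqrt n$.

For disjoint $A,B$ of size $n_1=\lfloor n/3\rfloor$, put
$$W_{AB}(\theta)=n_1^{-2}\sum_{i\in A,j\in B}h(Z_i,Z_j;\theta),$$
and let $\Omega_{AB}$ be its local oscillation. The process $W_n$ is the average of $W_{AB}$ over all such pairs $(A,B)$. Hence $\Omega_n$ is at most the average of $\Omega_{AB}$, and *it suffices to prove Theorems 2.1 and 2.2 for $\Omega_{AB}$*.

Let $F(\theta)$ be the matrix with entries $f(Z_i,Z_j;\theta)$. Symmetrizing first in block $A$ and then in block $B$ gives, for any nonrandom set of pairs $(\theta,\theta')$ and $q\ge1$,
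$$\big\|\sup|W_{AB}(\theta)-W_{AB}(\theta')|\big\|_{L_q}\le4n_1^{-2}\big\|\sup|\langle F(\theta)-F(\theta')\rangle|\big\|_{L_q}.\tag{A.1}$$

### A.2 Proofs in Section 2

#### A.2.1 Some Auxiliary Lemmas

**Lemma A.1.** *Let $\varrho(z;\theta)$ take values in $\mathbb R$ or $\mathbb R^p$ and be continuously differentiable on a convex set $\mathcal T\subset\mathbb R^p$ of diameter $r$. Suppose $\|u^\top\nabla(v^\top\varrho)(Z;\theta)\|_{\psi_1}\le\sigma$ for all unit $u,v$ and $\theta\in\mathcal T$. Then, for $q\ge p$,*
$$\Big\|\sup_{\theta,\theta'\in\mathcal T}\|(\mathbb P_n-\mathbb E)\{\varrho(\cdot;\theta)-\varrho(\cdot;\theta')\}\|\Big\|_{L_q}\le C\sigma r\big(\sqrt{q/n}+q/n\big).$$

*Proof.* For real $\varrho$, Bernstein's inequality bounds the $L_q$ norm of one increment by $C\sigma\|\theta-\theta'\|(\sqrt{q/n}+q/n)$. Level $k\ge1$ of a dyadic chain has at most $e^{Cpk}$ links, each of length at most $Cr2^{-k}$. Apply (F1) with exponent $Cqk$ and sum over $k$. For vector-valued $\varrho$, apply (F1) again over a $1/2$-net of vectors $v$. ∎

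Put $E_n(\theta)=\mathbb P_n\{\nabla\zeta(\cdot;\theta)-\nabla\zeta(\cdot;\theta_0)\}$, and let $\bar E_n(r)$ be the supremum of $\|E_n\|$ on $\Theta_0\cap B(\theta_0,r)$. Under Assumption 4 with $p\le n$, equation (1.3) and Lemma A.1 give
$$\nabla\tilde\Gamma_n(\theta)=\nabla\Gamma(\theta)-V(\theta^*-\theta_0)+E_n(\theta),\qquad\mathbb E\bar E_n(r)\le Crr_n.\tag{A.2}$$

**Lemma A.2.** *Let Assumption 4 hold, $p=o(n)$, and $\|\hat\theta-\theta_0\|=o_{\mathbb P}(1)$. Suppose $\delta_n>0$ satisfies $\mathbb E\Omega_n(\theta^*,t\delta_n)\le Ct\delta_n^2$ for all $t\ge1$. Then $\|\hat\theta-\theta^*\|=O_{\mathbb P}(\delta_n+L_np/n)$.*

*Proof.* The hypothesis also holds with $\delta=\delta_n+L_nr_n^2$ in place of $\delta_n$. Fix $M\ge1$. Since $\mathbb E\|\theta^*-\theta_0\|^2\le Cr_n^2$, the event
$$\{\|\theta^*-\theta_0\|\le Mr_n,\ \hat\theta\in\Theta_0\}$$
has probability at least $1-C/M^2-o(1)$. Work on this event, where $\|\nabla\Gamma(\theta^*)-V(\theta^*-\theta_0)\|\le M^2\delta$.

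Let $\hat r=\|\hat\theta-\theta^*\|\le1$. Integrate (A.2) from $\theta^*$ to $\hat\theta$, and use $\Gamma_n(\hat\theta)\ge\Gamma_n(\theta^*)$ and $\nabla^2\Gamma\preceq-I/K$. This gives
$$\hat r^2/(2K)\le M^2\delta\hat r+\hat r\bar E_n(Mr_n+\hat r)+\Omega_n(\theta^*,\hat r).$$
The right side increases with $\hat r$. At the value $2^j\delta$, its mean is at most $C(M^22^j+r_n4^j)\delta^2$. By Markov's inequality, $2^{j-1}\delta<\hat r\le2^j\delta$ occurs on our event with probability at most $C(M^22^{-j}+r_n)$.

Since $\delta\ge r_n^2$, only $O\{\log(1/r_n)\}$ values $j\ge1$ occur. Therefore
$$\mathbb P(\hat r>2^J\delta)\le C/M^2+CM^22^{-J}+o(1).$$
Choose $M$ large and then $J$ large. ∎

Write $t_i(\theta)=X_{i1}+\tilde X_i^\top\theta$. The next lemma controls near-ties among these values.

**Lemma A.3.** *Assume (2.1). Fix $\theta\in\Theta_0$, $\|u\|\le1$ and $\lambda,x>0$. Put $t_i=t_i(\theta)$ and $\omega_i=1+|u^\top\tilde X_i|$. With probability at least $1-e^{-x}$, every nonempty $J\subset\{1,\dots,n\}$ satisfies*
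$$S_J:=\sum_{i=1}^n\omega_i\,1\Big\{\min_{j\in J}|t_i-t_j|\le3\lambda\omega_i\Big\}\le C_1\{|J|(n\lambda+\log n)+x\}.\tag{A.3}$$

*Proof.* For fixed $t$, split according to $l\le\omega_1<l+1$ and apply (2.1):
$$\mathbb E\big[e^{\omega_1/(2K)}1\{|t_1-t|\le3\lambda\omega_1\}\big]\le\sum_{l\ge1}e^{(2-l)/(2K)}\,6K\lambda(l+1)\le C\lambda.\tag{A.4}$$
Also $\mathbb Ee^{\omega_1/(2K)}\le C$. Conditioning on $(Z_j)_{j\in J}$ therefore gives
$$\mathbb Ee^{S_J/(2K)}\le C^{|J|}(1+C|J|\lambda)^n.$$
For large $C_1$, Markov's inequality shows that (A.3) fails for a given $J$ with probability at most $n^{-2|J|}e^{-x}$. Finally, $\sum_{J\ne\emptyset}n^{-2|J|}\le1$. ∎

Two index values can change order only if their distance is at most twice the larger of their two displacements. By (2.1) and (A.4), Assumption 2 thus implies Assumption 1 with $|u|_z=C(|u^\top\tilde x|+\|u\|)$.

#### A.2.2 Proof of Theorem 2.1

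The bounds are trivial if $x>n$, so let $x\le n$. Consider the $A\times B$ blocks $M$ of $F(\theta)-F(\theta')$, where $u=\theta-\theta'$ has norm at most $2\delta$. By (F3), given the data, some $e^{Cx}$ of these matrices approximate all of them to within 1 in entrywise $\ell_1$ norm. By (F2),
$$\mathbb E_e\sup|\langle M\rangle|\le1+C\sup\big(\sqrt x\,\|M\|_F+x\|M\|\big).\tag{A.5}$$

Apply the second part of (F3) to each row and column, conditionally on its own observation. With probability at least $1-Cn^{-2}$, for all $M$, the absolute sum of row or column $i$ is at most $C(n|u|_{Z_i}+x)$. Events of probability $Cn^{-2}$ contribute negligibly to (A.1). We also use that the operator norm of a matrix is at most its largest absolute row or column sum.

(i) Let $d=\nu\vee p$. Apply Chernoff's bound, with a union bound over all sets $J$ of size $d$ and over a $1/2$-net of the sphere. Sums of seminorms are seminorms. So, with probability at least $1-Cn^{-2}$, all $u$ and all such $J$ satisfy
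$$\sum_{i\le n}|u|_{Z_i}\le Cn\|u\|,\qquad\sum_{i\in J}|u|_{Z_i}\le Cx\|u\|.$$
The first bound gives $\|M\|_F^2\le Cn^2\delta$.

Let $J$ index the $d$ largest values of $|u|_{Z_i}$. Outside $J$ we have $|u|_{Z_i}\le C\delta\log n$, so that part of $M$ has operator norm at most $Cn\delta\log n$. The rows and columns in $J$ have squared Frobenius norm at most $C(n\delta x+dx)\le C(n\delta)^2$. Thus $\|M\|\le Cn\delta\log n$. Now apply (A.5) and (A.1).

(ii) Put $\bar\delta=\bar b\delta$. If $\bar\delta>1$, use $\|M\|\le\|M\|_F\le2n$. Otherwise, $\|M\|_F^2\le C\{n\delta\sum_ib(Z_i)+nx\}$, which has mean at most $Cn^2\bar\delta$.

Take $J=\{i:b(Z_i)>\bar b\bar\delta^{-1/3}\}$. Outside $J$, the row and column sums are at most $Cn\bar\delta^{2/3}$. The rows and columns in $J$ have squared Frobenius norm at most $Cn\delta\sum_{i\in J}b(Z_i)$, which has mean at most $Cn^2\bar\delta^{4/3}$. Again apply (A.5) and (A.1). ∎

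#### A.2.3 Proof of Theorem 2.2(i)

Replacing $a$ by its projection on $\Theta_0$ only enlarges $\mathcal T=\Theta_0\cap B(a,\delta)$, so let $a\in\Theta_0$. Put
$$U=n^{-2}\sup_{\theta\in\mathcal T}|\langle F(\theta)-F(a)\rangle|\le1.$$
We prove that
$$\mathbb P\{U>C\varpi(q,\delta)\}\le Ce^{-q}.\tag{A.6}$$
Applied with $(tq,t\delta)$, this gives $\mathbb P\{U>Ct^2\varpi(q,\delta)\}\le Ce^{-tq}$ for $t\ge1$. Integration and (A.1) then yield the theorem.

Claim (A.6) is trivial if $q>n$. Since $\Theta_0$ has diameter at most 1, we may also assume $\delta\le1$. With $m=n\delta$, we then have $p\le q\le m\le n$ and $m\ge\log^4n$.

*Step 1: the chain.* For $0\le k\le\bar k=\lceil3\log_2n\rceil$, put
$$\lambda_k=2^{-k}\delta,\qquad\ell_k=n\lambda_k+\log n,\qquad x_k=C_2q(k+1),$$
with $C_2$ large. Let $\mathcal T_k\subset\mathcal T$ be a $4^{-k}\delta$-net of size at most $(3\cdot4^k)^p$, with $\mathcal T_0=\{a\}$.

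Given $\theta\in\mathcal T$, set $\theta_{\bar k+1}=\theta$. Let $\theta_k$ be a point of $\mathcal T_k$ nearest to $\theta_{k+1}$, chosen by a fixed rule. Put
$$u_k=4^k(\theta_{k+1}-\theta_k)/\delta,\qquad\omega_i^k=1+|u_k^\top\tilde X_i|.$$

For each $k<\bar k$ and each $\theta_{k+1}\in\mathcal T_{k+1}$, apply Lemma A.3 with $(\theta_k,u_k,\lambda_k,x_k)$ and with $(\theta_{k+1},u_k,\lambda_{k+1},x_{k+1})$. With probability at least $1-Ce^{-q}$, all these conclusions hold and $\max_i\|\tilde X_i\|\le n^2$. Steps 2 and 3 are deterministic on this event and hold for every $\theta$.

We use three definitions.

- Indices $i,j$ are *neighbours at level $k$* if $|t_i(\theta_k)-t_j(\theta_k)|\le\lambda_k$. We allow $i=j$.
- Index $i$ is *crowded at level $k$* if it has more than $2C_1\ell_k$ neighbours.
- Index $i$ is *fast at level $k$* if its displacement $a_i^k=|t_i(\theta_{k+1})-t_i(\theta_k)|$ exceeds $\lambda_k/4$.

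Since $a_i^k\le2^{-k}\lambda_k\omega_i^k$, a fast index has $\omega_i^k>2^{k-2}$. In particular, no index is fast at level $\bar k$.

Let $\mathcal B_k$ be the set of pairs $(i,j)$ of level-$k$ neighbours with $i$ crowded. Split
$$F(\theta_{k+1})-F(\theta_k)=M_k'+M_k'',$$
where $M_k''$ keeps the entries in $\mathcal B_k$ and $M_k'$ keeps the rest.

*Step 2: the crowded pairs telescope.* Let $\mathcal N_k$ be the set of neighbours of crowded indices at level $k$, so that $\mathcal B_k\subset\mathcal N_k\times\mathcal N_k$. If $\mathcal N_k$ is nonempty, choose a maximal set $J$ of crowded indices whose values $t_j(\theta_k)$ are more than $2\lambda_k$ apart.

Their neighbourhoods are disjoint. So (A.3) gives $2C_1\ell_k|J|\le C_1(\ell_k|J|+x_k)$, that is, $\ell_k|J|\le x_k$. Every member of $\mathcal N_k$ lies within $3\lambda_k$ of a member of $J$. A second use of (A.3) gives
$$|\mathcal N_k|\le2C_1x_k,\qquad\text{and}\qquad\sum_{i\in\mathcal N_k}\omega_i^{k-1}\le2C_1x_k\ \text{ for }k\ge1.$$
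Hence $|\mathcal B_0|\le Cq^2$, and at most $C2^{-k}x_k$ members of $\mathcal N_k$ are fast at level $k-1$.

For $k\ge1$, we count the pairs $(i,j)\in\mathcal B_k\setminus\mathcal B_{k-1}$. At most $C2^{-k}x_k^2$ of them contain an index that is fast at level $k-1$. Any other such pair satisfies
$$|t_i(\theta_{k-1})-t_j(\theta_{k-1})|\le\lambda_k+\lambda_{k-1}/2=\lambda_{k-1}.$$
It is thus a pair of neighbours at level $k-1$. Since it is not in $\mathcal B_{k-1}$, the index $i$ is not crowded at that level. There are at most $|\mathcal N_k|\cdot2C_1\ell_{k-1}$ pairs of this kind.

Fix $(i,j)$. Over any run of consecutive levels with $(i,j)\in\mathcal B_k$, the entries $M_k''(i,j)$ telescope to a number of modulus at most 1. Counting the starts of runs gives
$$\Big|\Big\langle\sum_kM_k''\Big\rangle\Big|\le Cq^2+C\sum_{k=1}^{\bar k}\big(2^{-k}x_k^2+x_k\ell_{k-1}\big)\le Cqm.\tag{A.7}$$

*Step 3: the other pairs have small norms.* Fix $k$ and write $t_i=t_i(\theta_k)$. A nonzero entry of $M_k'$ requires $|t_i-t_j|\le2\max(a_i^k,a_j^k)$. Therefore $|M_k'|\le Q^0+Q+Q^\top$ entrywise, where
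$$Q^0_{ij}=1\{i\text{ not crowded},\ |t_i-t_j|\le\lambda_k\},\qquad Q_{ij}=1\{i\text{ fast},\ |t_i-t_j|\le2a_i^k\}.$$

The row sums of $Q^0$ are at most $2C_1\ell_k$. An interval of length $\lambda_k$ contains at most $2C_1\ell_k$ uncrowded points, so the column sums are at most $4C_1\ell_k$. Hence $\|Q^0\|\le C\ell_k$ and $\|Q^0\|_F^2\le Cn\ell_k$.

At level $\bar k$ we have $Q=0$. For $k<\bar k$, put $R_k=C_1(\ell_k+x_k)\le Cm(k+1)$. By (A.3) with $J=\{j\}$, we have $\sum_i\omega_i^kQ_{ij}\le R_k$, and every interval of length $\lambda_k$ contains at most $R_k$ points. A fast row therefore has sum
$$d_i\le(4a_i^k/\lambda_k+1)R_k\le8\cdot2^{-k}\omega_i^kR_k.$$
By Cauchy–Schwarz, for every vector $v$,
$$\|Qv\|^2\le\sum_{i,j}d_iQ_{ij}v_j^2\le8\cdot2^{-k}R_k^2\|v\|^2.$$
Also $\|Q\|_F^2\le2^{2-k}\sum_{i,j}\omega_i^kQ_{ij}\le2^{2-k}nR_k$. Altogether,
$$\|M_k'\|\le C\{m(k+1)2^{-k/2}+\log n\},\qquad\|M_k'\|_F^2\le Cn\{m(k+1)2^{-k}+\log n\}.$$

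*Step 4: summation.* Condition on the data. For $k<\bar k$, the matrix $M_k'$ is determined by $\theta_{k+1}$. For $k=\bar k$, it is determined by $\theta_{\bar k}$ and $F(\theta)$, and $F(\theta)$ takes at most $(n^2+1)^{p+1}$ values by Sauer's lemma. So each $M_k'$ takes at most $e^{x_k/2}$ values.

By (F2) and a union bound, with probability at least $1-Ce^{-q}$, every $\theta$ satisfies
$$\sum_k|\langle M_k'\rangle|\le C\sum_k\big(\sqrt{x_k}\,\|M_k'\|_F+x_k\|M_k'\|\big)\le C\big(\sqrt{qnm}+\sqrt{qn}\log^2n+qm+q\log^3n\big).$$
Since $m\ge\log^4n$, this is at most $C(\sqrt{qnm}+qm)=Cn^2\varpi(q,\delta)$. Together with (A.7), it proves (A.6). ∎

#### A.2.4 Proof of Theorem 2.2(ii)

Fix $(A,B)$ and define
$$\Omega^\sharp(a)=\sup_{j\ge0}2^{-3j/2}\,\Omega_{AB}(a,2^j\delta)/\varpi(p,\delta).$$
For $t\ge1$, the proof of part (i) gives
$$\|\Omega_{AB}(a,2^j\delta)\|_{L_{tp}}\le C\varpi(tp,t2^j\delta)\le Ct^22^j\varpi(p,\delta).$$
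Sum over $j$ and use Markov's inequality. For nonrandom $a$,
$$\mathbb P\{\Omega^\sharp(a)>C_3t^2\}\le e^{-2tp}.\tag{A.8}$$

Let $\eta_i=\Sigma_\xi^{-1/2}\xi(Z_i)$ and $n_2=n-2n_1\ge n/3$. By (F4), on an enlarged probability space there is $g\sim N(0,I_p)$, independent of $Z_{A\cup B}=(Z_i)_{i\in A\cup B}$, with
$$\mathbb E\Big\|n_2^{-1/2}\sum_{i\notin A\cup B}\eta_i-g\Big\|^2\le Cp^2/n.$$
Put
$$\mu=n_2^{-1/2}\sum_{i\in A\cup B}\eta_i,\qquad\tilde a=\theta_0+\frac{\sqrt{n_2}}n\Sigma_\xi^{1/2}(\mu+g),\qquad a_n=\theta_0+\mathbb P_n\xi.$$
Then $\mathbb E\|\tilde a-a_n\|^2\le C\|\Sigma_\xi\|p^2/n^2\le C\delta^2$.

The law of $(Z_{A\cup B},\mu+g)$ has density $\exp(\mu^\top y-\|\mu\|^2/2)$ with respect to the law of $(Z_{A\cup B},g)$, where $y$ is the second coordinate. Under the latter law the centre is independent of $W_{AB}$, so (A.8) applies. Splitting according to whether the density exceeds $e^{tp}$ gives
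$$\mathbb P\{\Omega^\sharp(\tilde a)>C_3t^2\}\le e^{-tp}+\mathbb P\{\mu^\top g+\|\mu\|^2/2>tp\}\le Ct^{-9}.$$
The last step uses that $\|\mu\|^2/p$ and $\|g\|^2/p$ have bounded moments of each order, by the inequalities of Bernstein and Minkowski. Hence $\|\Omega^\sharp(\tilde a)\|_{L_4}\le C$.

Finally, $B(a_n,\delta)\subset B(\tilde a,\delta+\|\tilde a-a_n\|)$, so
$$\Omega_{AB}(a_n,\delta)\le\varpi(p,\delta)\,\Omega^\sharp(\tilde a)\,\big(2+2\|\tilde a-a_n\|/\delta\big)^{3/2}.$$
Hölder's inequality with exponents $4$ and $4/3$ finishes the proof. ∎

#### A.2.5 Proofs of Theorems 2.3 and 2.4

The statistic $\Gamma_n$ is an average of means over $\lfloor n/2\rfloor$ independent pairs. By (F3) and Dudley's entropy bound, $\mathbb E\sup_\Theta|\Gamma_n-\Gamma|\le C\sqrt{\nu/n}$. Assumption 3 then gives consistency, as in Theorem 2.2 of FHLZ.

Assumption 1 gives $|u^\top\nabla\tau(z;\theta_0)|\le|u|_z$. Hence $\xi=-V^{-1}\nabla\tau(\cdot;\theta_0)$ is uniformly subexponential in every direction.

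For Theorem 2.3, apply Lemma A.2 and Theorem 2.1(i) with $\delta_n=(x/n^2)^{1/3}+x\log n/n$. For Theorem 2.4, apply Lemma A.2 and Theorem 2.2(ii) with $\delta_n=(p/n^2)^{1/3}+Cp/n$. Here $n\delta_n\ge n^{1/3}\ge\log^4n$ for large $n$, and $\varpi(p,t\delta_n)\le2t\delta_n^2$.

Under the stated growth conditions the remainder is $o_{\mathbb P}(n^{-1/2})$. Lyapunov's theorem applied to $\gamma^\top\mathbb P_n\xi$ gives (2.2). ∎

### A.3 Proofs in Section 3

#### A.3.1 Proofs of Corollaries 3.1–3.3

Let $w=w(y,y')$ be bounded, which covers Corollaries 3.1 and 3.2. Rescaling $w$ changes neither $\hat\theta$ nor $\theta^*$.

For part (i), Conditions 1–2 imply (2.1). With $F_1$ the conditional distribution function of $X_1$,
$$\tau(z;\theta)=\mathbb E\big[\{w(y,Y)-w(Y,y)\}\,F_1\big(x_1+(\tilde x-\tilde X)^\top\theta\mid\tilde X,Y\big)\big]+\mathbb Ew(Y,y).\tag{A.9}$$
For $k\le3$, its derivative in the directions $u_1,\dots,u_k$ is bounded by
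$$C\,\mathbb E\prod_{l\le k}|u_l^\top(\tilde x-\tilde X)|.\tag{A.10}$$
By Condition 1, this gives Assumptions 4(i) and 4(iv), and it bounds the third directional derivatives of $\Gamma=\frac12\mathbb E\tau$. So Assumption 4(iii) holds with $L_n=O(1)$, after shrinking $r_0$ and enlarging $K$. Theorem 2.4 applies.

For part (ii), the density bound gives Assumption 1(i) with $b(z)=C(\|\tilde x\|+\sqrt p)$ and $\bar b=C\sqrt p$. Apply Theorem 2.1(ii) and Lemma A.2 with
$$\delta_n=(p^{3/2}\log n/n^2)^{1/3}+p(\log n/n)^{3/4}.$$

For Corollary 3.3, rescale the kernel by a multiple of $b$. This gives $\mathbb E\sup|\Gamma_n-\Gamma|\le Cr_n/b\to0$ and, by Theorem 2.2(ii), $\mathbb E\Omega_n(\theta^*,\delta)\le C\varpi(p,\delta)/b$ for the admissible $\delta$. Lemma A.2 does not use $|f|\le1$. Apply it with $\delta_n$ a large multiple of the stated rate, and conclude as in Section A.2.5. ∎

#### A.3.2 Preliminaries for Theorem 3.1

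**Lemma A.4.** *In the setting of Corollary 3.1(i), let $\delta_n=(p/n^2)^{1/3}\vee(p/n)$ and $D_n=\nabla\tilde\Gamma_n(\theta^*)$. Then $\|D_n\|=O_{\mathbb P}(p/n)$. For fixed $M$, uniformly in $\|u\|\le M\delta_n$,*
$$\tilde\Gamma_n(\theta^*+u)-\tilde\Gamma_n(\theta^*)=u^\top D_n+\tfrac12u^\top Vu+o_{\mathbb P}(\delta_n^2).$$

*Proof.* The bound on $D_n$ follows from (A.2). For the expansion, note that $r_n^2\le\delta_n\le r_n$. For fixed $M'$, cover $B(\theta_0,M'r_n)$ by $(C/r_n)^p$ balls of radius $\delta_n$. Apply Lemma A.1 on the concentric balls of radius $(M+1)\delta_n$, with $q=p\log(C/r_n)$, and use (F1). This gives
$$\sup_{\|u\|\le M\delta_n}\|E_n(\theta^*+u)-E_n(\theta^*)\|=O_{\mathbb P}\big\{\delta_nr_n\sqrt{\log(1/r_n)}\big\}=o_{\mathbb P}(\delta_n).$$
Also $\|\nabla^2\Gamma-V\|=O_{\mathbb P}(r_n)$ on $B(\theta^*,M\delta_n)$. Integrate (A.2). ∎

We now compute in the two designs, taking $w=2\cdot1\{y>y'\}$ so that $w(y,y')-w(y',y)=y-y'$. Let $\varphi$ be the standard normal density, and put
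$$\eta(t)=\tfrac12\sin t,\qquad\sigma^2(t)=1-s^2H(t)^2,\qquad v=\int H'\varphi^2,\qquad v_1=\int(1-\eta^2)H'\varphi^2.$$

In Design II, write $\theta=(\theta_1,\vartheta)$. The sign $S$ is symmetric, and $T$ has density $\varphi_S=(1+S\eta)\varphi$ given $S$. Given $(\tilde X,Y)$, its density is proportional to $(1+YsH)\varphi_S$. So Conditions 1–2 hold uniformly in $s$.

With primes on random variables denoting an independent copy,
$$\Gamma(\theta)-\Gamma(0)=\frac s2\,\mathbb E\int_0^{(\tilde X-\tilde X')^\top\theta}k_{S,S'}(x)\,dx,\tag{A.11}$$
where $k_{S,S'}(x)=\int\{H(t)-H(t+x)\}\varphi_S(t)\varphi_{S'}(t+x)\,dt$. The function $k_{S,S'}$ has bounded derivatives and the sign of $-x$. Thus (A.11) is a continuous function of $(\theta_1,\|\vartheta\|)$ that does not depend on $p$ and is negative away from the origin. This gives Assumption 3.

Differentiating (A.11) and (A.9) yields
$$V=-s\operatorname{diag}(v_1,vI_{p-1}),\qquad\nabla\tau(Z;0)=\{Y-sH(T)\}\varphi(T)\,\big(S-\eta(T),\,G\big).\tag{A.12}$$
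This gives Assumption 4(ii) for fixed $s$. The eigenvalues of $\Delta$ and of $s^2\Sigma$ are bounded above and below uniformly in $s$. Design I is the same with the coordinate $S$ deleted.

#### A.3.3 Proof of Theorem 3.1(i)

Here $\delta_n=(p/n^2)^{1/3}$ for large $n$, with $p/n=o(\delta_n)$ and $p\delta_n\to0$. Fix $\kappa\in(0,1)$ and put $\delta=\kappa\delta_n$, so that $\sqrt{p\delta}/n=\sqrt\kappa\,\delta_n^2$. We show that $W_n$ rises by this order near a fixed centre, and then transfer the statement to $\theta^*$.

*Step 1: a fixed centre.* We claim that there is $c_1>0$, not depending on $\kappa$, such that for large $n$ and all nonrandom $\|a\|\le r_0/2$,
$$\mathbb P\Big\{\sup_{\|u\|\le\delta}W_n(a+u)-W_n(a)\ge c_1\sqrt{p\delta}/n\Big\}\ge c_1.\tag{A.13}$$

Put $t_i=t_i(a)$ and $\mathcal D=(Y_i,t_i)_{i\le n}$. Let $\mathbb G$ be the matrix with rows $G_i^\top$. Let $\mathbb G_\perp$ be its restriction to a $(p-1)$-dimensional subspace orthogonal to $a$. Then $\mathbb G_\perp$ is a standard Gaussian matrix independent of $\mathcal D$.

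The function $\tau(z;\theta)$ depends only on $y$, the index value and $\|\theta\|$. So, for unit vectors $o$ in that subspace, $W_n(a+\delta o)=\Psi(\mathbb G_\perp o)$. Here $\Psi(g)$ is $\Gamma_n-\tilde\Gamma_n$ computed from the index values $t_i+\delta g_i$ and the norm $(\|a\|^2+\delta^2)^{1/2}$.

Let $g\sim N(0,I_n)$ be independent of $\mathcal D$, and put $\bar\Psi(\mu)=\mathbb E\{\Psi(g+\mu)\mid\mathcal D\}$. Because $W_n$ is centred, $\mathbb E\bar\Psi(0)=0=\mathbb EW_n(a)$. Let $\Phi_2$ be the $N(0,2)$ distribution function. Up to terms free of $\mu$,
$$\bar\Psi(\mu)=\frac1{n(n-1)}\sum_{i\ne j}w(Y_i,Y_j)\,\Phi_2\Big(\frac{t_i-t_j}\delta+\mu_i-\mu_j\Big)-\frac1n\sum_i\mathbb E'\Big[(Y_i-Y')\,\Phi_2\Big(\frac{t_i-t'}\delta+\mu_i\Big)\Big],$$
where $\mathbb E'$ integrates an independent copy $(Y',t')$. Hence
$$\partial_i\bar\Psi(0)=\frac1{n(n-1)}\sum_{j\ne i}\{k_{ij}-\mathbb E(k_{ij}\mid Y_i,t_i)\},\qquad k_{ij}=(Y_i-Y_j)\,\Phi_2'\Big(\frac{t_i-t_j}\delta\Big).$$

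Given $(Y_i,t_i)$ with $|t_i|\le1$, the summands are i.i.d., centred and bounded. Their variance is of exact order $\delta$, since each value of $Y_j$ has probability at least $1/4$ given $t_j$. Their sum has second moment of order $n\delta$ and fourth moment $O\{(n\delta)^2\}$. Hölder's inequality gives $\mathbb E|\partial_i\bar\Psi(0)|\ge c\sqrt{n\delta}/n^2$.

Choose $\mu_i=\pm\frac12\sqrt{p/n}$ with the sign of $\partial_i\bar\Psi(0)$. Then $\mu$ is a function of $\mathcal D$, and $\|\mu\|=\sqrt p/2$. Each summand of $\bar\Psi$ has second-order Taylor remainder at most
$$C(p/n)\sup_{|x|\le1}\big|\Phi_2''\{(t_i-t_j)/\delta+x\}\big|,$$
with $t'$ in place of $t_j$ in the second sum. This bound has mean $O(p\delta/n)$. Therefore $\Xi=\Psi(g+\mu)-W_n(a)$ satisfies, for large $n$,
$$\mathbb E\,\Xi\ge c\sqrt{p\delta}/n-Cp\delta/n\ge c\sqrt{p\delta}/(2n).$$

The density of $N(\mu,I_n)$ with respect to $N(0,I_n)$ has $L_{p/(p-1)}$ norm $\exp\{p/(8(p-1))\}\le2$. By Hölder's inequality and Theorem 2.2(i),
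$$\mathbb E\,\Xi^2\le2\|\Omega_n(a,\delta)\|_{L_{2p}}^2\le Cp\delta/n^2.$$
The Paley–Zygmund inequality gives $\mathbb P(\Xi\ge c\sqrt{p\delta}/n)\ge c$.

It remains to realize $g+\mu$ as $\mathbb G_\perp o$. Let $\bar\mu=\mu/\|\mu\|$. Given $\mathcal D$, the vector $\chi=\mathbb G_\perp^\top\bar\mu$ is $N(0,I_{p-1})$ and is independent of $(I-\bar\mu\bar\mu^\top)\mathbb G_\perp$. Take an independent $g_0\sim N(0,1)$.

Since $p\to\infty$, we have $|g_0+\sqrt p/2|\le\|\chi\|$ with probability tending to one. On this event, choose a unit vector $o=o(\chi,g_0)$ with $\chi^\top o=g_0+\sqrt p/2$. Off the event, take a fixed $o$. Then
$$g=g_0\bar\mu+(I-\bar\mu\bar\mu^\top)\mathbb G_\perp o$$
is $N(0,I_n)$ given $\mathcal D$, and $\mathbb G_\perp o=g+\mu$ on the event. This proves (A.13).

*Step 2: transfer to $\theta^*$.* We use Gaussian conditioning, as in Bolthausen (2014). By (A.12), $\theta^*=\mathbb G^\top\psi/n$, where $\psi$ is the vector with entries $\psi_i=\psi(Y_i,T_i)$ and
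$$\psi(y,t)=\{y-sH(t)\}\varphi(t)/(sv).$$
Put $N=\mathbb G^\top\psi/\|\psi\|$, take an independent $N^\circ\sim N(0,I_p)$, and define
$$b=(N-N^\circ)/\|\psi\|,\qquad G_i^\circ=G_i-\psi_ib.$$
Given the $(Y_i,T_i)$, this replaces one Gaussian component of $\mathbb G$ by a fresh copy. So $(Y_i,T_i,G_i^\circ)_{i\le n}$ is a sample from Design I that is independent of $N$.

Put $a=(\mathbb E\psi_1^2/n)^{1/2}N$. Then $\|a\|$ and $\|b\|$ are $O_{\mathbb P}(r_n)$, and $\|\theta^*-a\|=O_{\mathbb P}(\sqrt p/n)=o_{\mathbb P}(\delta_n)$.

Let $W^\circ(\theta,\alpha)$ be the degenerate process of the new sample for the augmented index $T_i+G_i^{\circ\top}\theta+\alpha\psi_i$. At $\alpha=b^\top\theta$, this index equals the original $t_i(\theta)$. With $g_0\sim N(0,1)$ independent of $(Y,T)$, define
$$\Lambda(y,t;\rho,\alpha)=\mathbb E\big[(y-Y)\,1\{T+\alpha\psi(Y,T)+\rho g_0<t\}\big],$$
$$\Gamma^\circ(\rho,\alpha)=\tfrac12\mathbb E\Lambda\big(Y,\,T+\alpha\psi(Y,T)+\rho g_0;\,\rho,\alpha\big),$$
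$$R(\theta,\alpha)=\frac1n\sum_i\Lambda\big(Y_i,t_i(\theta);\|\theta\|,\alpha\big)-\Gamma^\circ(\|\theta\|,\alpha).$$
Comparing the two Hoeffding decompositions of the same objective value gives
$$W_n(\theta)=W^\circ(\theta,b^\top\theta)+\int_0^{b^\top\theta}\partial_\alpha R(\theta,\alpha)\,d\alpha.\tag{A.14}$$

For small $|\alpha|$, the map $t\mapsto t+\alpha\psi(y,t)$ has an inverse with bounded derivatives in $(t,\alpha)$. Hence $\Lambda$ and $\Gamma^\circ$ have bounded first and second derivatives. As $\|\mathbb G\|=O_{\mathbb P}(\sqrt n)$, the function $\partial_\alpha R$ is Lipschitz with constant $O_{\mathbb P}(1)$.

At $\rho=\alpha=0$,
$$\partial_\alpha\Lambda=\varphi(t)\,\mathbb E\{Y\psi(Y,T)\mid T=t\},\qquad\partial_t\Lambda=\{y-sH(t)\}\varphi(t).$$
Since $\mathbb E\{\psi(Y,T)\mid T\}=0$, these give $\mathbb E\,\partial_\alpha\Lambda=\mathbb E(\psi\,\partial_t\Lambda)$, and so $\partial_\alpha\Gamma^\circ(0,0)=\mathbb E\,\partial_\alpha\Lambda$. Thus $\partial_\alpha R(0,0)$ is a centred mean, of order $O_{\mathbb P}(n^{-1/2})$.

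For $\theta\in B(a,\delta)$, the integrand in (A.14) is therefore $O_{\mathbb P}(r_n)$ and varies with $\theta$ by $O_{\mathbb P}(\delta)$. The upper limit is $O_{\mathbb P}(r_n^2)$ and varies by $O_{\mathbb P}(r_n\delta)$. So the integral oscillates on $B(a,\delta)$ by $O_{\mathbb P}(r_n^2\delta)=o_{\mathbb P}(\delta_n^2)$.

The augmented design satisfies (2.1) on a fixed ball about the origin, because $\psi$ is bounded and the index has bounded density given $(G^\circ,Y)$. The proof of Theorem 2.2(i) does not use that $\theta_0$ is a maximizer. So that result applies to $W^\circ$, conditionally on $a$.

For fixed $\iota\in(0,1)$, cover $B((a,0),2\delta_n)$ by $(C/\iota)^{p+1}$ balls of radius $\iota\delta_n$. Take $q=(p+1)\log(C/\iota)$, which is at most $n\iota\delta_n$ for large $n$. By (F1), the largest oscillation of $W^\circ$ over the doubled balls has mean at most $C\sqrt{\iota\log(C/\iota)}\,\delta_n^2$ for large $n$. Letting $\iota\to0$ shows that displacements of size $o_{\mathbb P}(\delta_n)$ change $W^\circ$ by $o_{\mathbb P}(\delta_n^2)$, uniformly on this ball.

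Both $b^\top\theta$ and $\theta^*-a$ are such displacements. By (A.14), uniformly in $\theta\in B(a,\delta)$,
$$W_n(\theta)-W_n(\theta^*)=W^\circ(\theta,0)-W^\circ(a,0)+o_{\mathbb P}(\delta_n^2).\tag{A.15}$$

*Step 3: conclusion.* The process $W^\circ(\cdot,0)$ has the law of $W_n$ and is independent of $a$. By (A.13), (A.15) and Lemma A.4, with probability at least $c_1-o(1)$,
$$\Gamma_n(\hat\theta)-\Gamma_n(\theta^*)\ge\{c_1\sqrt\kappa-C\kappa^2-o(1)\}\delta_n^2.$$
Fix $\kappa$ so that $c_2=c_1\sqrt\kappa-C\kappa^2>0$.

If $\|\hat\theta-\theta^*\|\le c\delta_n$, Lemma A.4 bounds the left side by $\Omega_n(\theta^*,c\delta_n)+o_{\mathbb P}(\delta_n^2)$. By Theorem 2.2(ii), this exceeds $c_2\delta_n^2/2$ with probability at most $C\sqrt c/c_2+o(1)$. For small $c$, it follows that
$$\liminf_n\mathbb P(\|\hat\theta-\theta^*\|>c\delta_n)\ge c_1/2.\qquad∎$$

#### A.3.4 Proof of Theorem 3.1(ii)

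Constants $c,C,C_\varepsilon$ do not depend on $s$, and limits are taken with $s$ fixed. Put $\delta=p/(ns^2)$. Since $p\ge c_0\sqrt n$, the rate (1.1) is $O_{\mathbb P}(\delta)$.

*Step 1: the gradient at $\theta^*$ is biased.* By (A.2), $D_n=\{\nabla\Gamma(\theta^*)-V\theta^*\}+E_n(\theta^*)$. We compute the first coordinate of each part. In (A.11),
$$\mathbb E\{(S-S')k_{S,S'}(x)\}=\int\{H(t)-H(t+x)\}\{\eta(t)-\eta(t+x)\}\varphi(t)\varphi(t+x)\,dt,$$
which equals $x^2\int H'\eta'\varphi^2+O(|x|^3)$. A Taylor expansion therefore gives
$$\partial_1\Gamma(\theta)=-sv_1\theta_1+s\|\vartheta\|^2\int H'\eta'\varphi^2+O(\theta_1^2+\|\theta\|^3).$$
By (A.12), $\theta_1^*=O_{\mathbb P}(n^{-1/2})$. Given the $(Y_i,T_i,S_i)$, the vector $\vartheta^*$ has i.i.d. Gaussian coordinates, so
$$\|\vartheta^*\|^2=\frac p{n(sv)^2}\Big\{\int\sigma^2\varphi^3+o_{\mathbb P}(1)\Big\}.$$

For the second part, let $\varrho(z;\theta)$ be $\partial_1\tau(z;\theta)$ minus its first-order Taylor polynomial at $0$. Because $S$ is bounded, (A.10) gives $\|u^\top\nabla\varrho(Z;\theta)\|_{\psi_1}\le C\|\theta\|\|u\|$. By Lemma A.1, $\varrho$ contributes $O_{\mathbb P}(r_n^3)$ to $E_{n,1}(\theta^*)$. The term linear in $\theta_1^*$ contributes $O_{\mathbb P}(1/n)$.

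The remaining term is $\{\mathbb P_n\nabla_\vartheta\partial_1\tau(\cdot;0)\}^\top\vartheta^*$. From (A.9), $\nabla_\vartheta\partial_1\tau(Z;0)=\chi G$, where now
$$\chi=\frac d{dt}\Big[\{Y-sH(t)\}\varphi(t)\{S-\eta(t)\}\Big]_{t=T}.$$
Given the $(Y_i,T_i,S_i)$, this term is a sum of $p-1$ i.i.d. products of two centred Gaussians. The variable $S-\eta(T)$ is centred given $(Y,T)$, so
$$\mathbb E[\chi\{Y-sH(T)\}\varphi(T)]=-\int\sigma^2\eta'\varphi^3.$$
By Chebyshev's inequality, the term equals $\frac p{nsv}\{-\int\sigma^2\eta'\varphi^3+o_{\mathbb P}(1)\}$. Altogether,
$$D_{n,1}=\frac p{nsv}\{\beta_s+o_{\mathbb P}(1)\},\qquad\beta_s=\frac{\int H'\eta'\varphi^2}{\int H'\varphi^2}\int\sigma^2\varphi^3-\int\sigma^2\eta'\varphi^3.$$

Now $\eta'=\frac12\cos$. The functions $H'\varphi^2$ and $\varphi^3$ are proportional to the $N(0,\frac14)$ and $N(0,\frac13)$ densities. Hence
$$\lim_{s\to0}\beta_s=\tfrac12\big(e^{-1/8}-e^{-1/6}\big)\int\varphi^3>0.$$

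Put $u^\dagger=-V^{-1}D_n$. There is thus $c_3>0$ such that, for every small $s$, we have $u_1^\dagger\ge2c_3\delta$ with probability tending to one. By (A.11), the third directional derivatives of $\Gamma$ are at most $Cs$. Also $\mathbb E\|\theta^*\|^2\le Cr_n^2/s^2$. So (A.2) gives $\|u^\dagger\|\le C_\varepsilon\delta$ with probability at least $1-\varepsilon/4$ for large $n$.

*Step 2: the degenerate part cannot cancel the bias.* Let $\hat u=\hat\theta-\theta^*=O_{\mathbb P}(\delta)$. From $\Gamma_n(\hat\theta)\ge\Gamma_n(\theta^*+u^\dagger)$ and Lemma A.4,
$$cs\|\hat u-u^\dagger\|^2\le\Omega_n\big(\theta^*,\|\hat u\|\vee\|u^\dagger\|\big)+o_{\mathbb P}(\delta^2).$$
For small $s$ we have $n\delta=p/s^2\ge p(1+\|\Sigma\|^{1/2})$. The other hypotheses of Theorem 2.2(ii) hold with $K$ free of $s$.

On the event $\{2^jc_3\delta<\|\hat u-u^\dagger\|\le2^{j+1}c_3\delta,\ \|u^\dagger\|\le C_\varepsilon\delta\}$, the radius above is at most $C_\varepsilon'2^j\delta$. Apply Markov's inequality and sum over $j\ge0$:
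$$\mathbb P(\|\hat u-u^\dagger\|>c_3\delta)\le\frac\varepsilon4+C_\varepsilon\frac{\varpi(p,\delta)}{s\delta^2}+o(1)\le\frac\varepsilon4+C_\varepsilon\Big(\frac{s^2}{c_0}+s\Big)+o(1).$$
So, for small $s$, we have $\hat u_1\ge c_3\delta\ge p/n$ with probability at least $1-\varepsilon/2-o(1)$.

On this event, $\sqrt n\,\hat u_1/\Sigma_{11}^{1/2}\ge cs\sqrt n\,\delta\ge cc_0/s$. The variable $\sqrt n\,\theta_1^*/\Sigma_{11}^{1/2}$ has mean zero and variance one. Decreasing $s$ once more and applying Chebyshev's inequality completes the proof. ∎

## References

Abrevaya, J. and Shin, Y. (2011). Rank estimation of partially linear index models. *Econometrics Journal* 14, 409–437.

Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Communications in Mathematical Physics* 325, 333–366.

Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probability Theory and Related Fields* 178, 827–860. arXiv:1905.13615.

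Cavanagh, C. and Sherman, R. P. (1998). Rank estimators for monotonic index models. *Journal of Econometrics* 84, 351–381.

Chen, X. and Kato, K. (2020). Jackknife multiplier bootstrap: finite sample approximations to the U-process supremum with applications. *Probability Theory and Related Fields* 176, 1097–1163.

Fan, Y., Han, F., Li, W. and Zhou, X.-H. (2020). On rank estimators in increasing dimensions. *Journal of Econometrics* 214, 379–412. arXiv:1908.05255.

Feige, U. and Ofek, E. (2005). Spectral techniques applied to sparse random graphs. *Random Structures & Algorithms* 27, 251–275.

Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II*, 13–38. Birkhäuser.

Györfi, L., Kohler, M., Krzyżak, A. and Walk, H. (2002). *A Distribution-Free Theory of Nonparametric Regression*. Springer.

Han, A. K. (1987). Non-parametric analysis of a generalized regression model: the maximum rank correlation estimator. *Journal of Econometrics* 35, 303–316.

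He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. *Journal of Multivariate Analysis* 73, 120–135.

Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. *Annals of Statistics* 1, 799–821.

Ibragimov, R. and Müller, U. K. (2010). t-statistic based correlation and heterogeneity robust inference. *Journal of Business & Economic Statistics* 28, 453–468.

Khan, S., Lan, X., Tamer, E. and Yao, Q. (2021). Estimating high dimensional monotone index models by iterative convex optimization. arXiv:2110.04388.

Khan, S. and Tamer, E. (2007). Partial rank estimation of duration models with general forms of censoring. *Journal of Econometrics* 136, 251–280.

Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Annals of Statistics* 18, 191–219.

Nolan, D. and Pollard, D. (1987). U-processes: rates of convergence. *Annals of Statistics* 15, 780–799.

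Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Annals of Probability* 15, 897–919.

Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Annals of Statistics* 16, 356–366.

Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-gaussian concentration. *Electronic Communications in Probability* 18, no. 82.

Russo, D. and Zou, J. (2020). How much does your data exploration overfit? Controlling bias via information usage. *IEEE Transactions on Information Theory* 66, 302–323.

Sherman, R. P. (1993). The limiting distribution of the maximum rank correlation estimator. *Econometrica* 61, 123–137.

Spokoiny, V. (2012). Parametric estimation. Finite sample theory. *Annals of Statistics* 40, 2877–2909.

Subbotin, V. (2007). Asymptotic and bootstrap properties of rank regressions. MPRA Paper 9030.

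Subbotin, V. (2008). *Essays on the Econometric Theory of Rank Regressions*. PhD thesis, Northwestern University.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Zhang, Y., Liu, L. and Zhang, Z. (2026). Higher-order debiased estimators for general treatment models. arXiv:2606.01706.
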